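\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{dummy}{dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{remark}[dummy]{Remark}
\newtheorem*{definition*}{Definition}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HKR}{\mathrm{HKR}}
\newcommand{\Poly}{\mathrm{Poly}}
\newcommand{\SCR}{\mathrm{SCR}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\QCoh}{\mathrm{QCoh}}
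\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Formal groups classify twisted Hochschild homology theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scherotzke, Sibilla and Tomasini proved that the Hochschild homology theories defined by an elliptic, a nodal or a cuspidal cubic are instances of the $\bG$-Hochschild homology of Moulinos--Robalo--To\"en. We prove that every theory satisfying the Hochschild--Kostant--Rosenberg theorem is such an instance, for a unique formal group $\bG$. More precisely, over any commutative ring, one-dimensional formal groups are anti-equivalent to the $\infty$-category of functors sending a smooth algebra $A$ to an $\bE_\infty$-$A$-algebra whose homotopy ring is $\Omega^*_A$, up to a line bundle twist. Theories of higher rank are classified by noncommutative formal groups. We also obtain the comparison theorem for all pointed families of connected reduced curves and all schemes, its converse in genus one, and the conjectured Fourier--Mukai duality for cubics.
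\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Moulinos, Robalo and To\"en \cite{MRT} attach to every one-dimensional formal group $\bG$ a twisted form $\HH^{\bG}$ of Hochschild homology; see also \cite{Mou}. The multiplicative group gives the usual theory, and the additive group gives differential forms. A second source of twisted theories is geometric: following \cite{ST}, one takes functions on the stack of maps out of a curve. Scherotzke, Sibilla and Tomasini compared the two constructions. They showed in \cite[Theorem B]{SST} that, on affine schemes, the theories defined by an elliptic curve $E$, the nodal cubic and the cuspidal cubic are $\HH^{\bG}$ for $\bG=\widehat E$, $\widehat{\bG}_m$ and $\widehat{\bG}_a$. The case of a general cubic over a ring was left as a conjecture.

Several parts of this picture have been extended. Arinkin and Mundinger \cite{AM} prove a Fourier--Mukai duality which covers formal groups of any dimension. Bouaziz and Khan \cite{BK} attach a loop space to each one-dimensional commutative group scheme, and identify it on schemes with the one of \cite{MRT}. Forero-Pulido and Tomasini \cite{FT} treat families of cubics and quotient stacks in characteristic zero. Earlier, Mondal and Reinecke \cite{MR} had studied affinizations of curves, also in families, and had related noncommutative formal groups over a field to derived rings.

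Each of these comparisons starts from a given model of a circle. The goal of this paper is a comparison theorem that needs no model. We show that any functor satisfying the Hochschild--Kostant--Rosenberg (HKR) theorem is a twisted Hochschild homology, that its formal group can be recovered from it, and that all natural maps between such functors come from homomorphisms. The closest precedents we know are the rigidity theorems for de Rham cohomology in \cite{Mon,LM}, and Raksit's universal property of filtered Hochschild homology \cite{Rak}.

\subsection*{Our results}
Let $R$ be a commutative ring. Write $\Poly_R$ for the category of finitely generated polynomial $R$-algebras, and $\CAlg_R$ for the $\infty$-category of $\bE_\infty$-$R$-algebras.

\begin{definition*}
An \emph{HKR theory} over $R$ is a functor $H:\Poly_R\to\CAlg_R$, together with a natural map $\eta:A\to H(A)$, for which there exist a finitely generated projective $R$-module $V$ and a natural isomorphism of graded $A$-algebras
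$$\pi_*H(A)\cong \Lambda^*_A(\Omega^1_A\otimes_R V).$$
The \emph{rank} of $H$ is the rank of $V$. HKR theories and natural transformations compatible with $\eta$ form an $\infty$-category $\HKR_R$.
\end{definition*}

Using all smooth algebras in place of $\Poly_R$ gives the same notion. No circle action, descent property or simplicial commutative structure is assumed.

Recall that $\HH^{\bG}(A)=\cO(\Map(S^1_\bG,\Spec A))$, where $S^1_\bG=B\bG^\vee$ is the classifying stack of the Cartier dual of $\bG$. More generally, let $\cK_R$ be the category of Cartier duals $K$ of noncommutative formal groups (Definition \ref{def:nc}), and put $\HH^K(A)=\cO(\Map(BK,\Spec A))$.

\begin{mainthm}\label{A}
Let $R$ be any commutative ring.
\begin{enumerate}
\item The functor $\bG\mapsto\HH^{\bG}$ is an anti-equivalence from the category of one-dimensional formal groups over $R$ to the $\infty$-category of HKR theories of rank one. Thus every such theory is $\HH^\bG$ for a unique $\bG$, and the space of maps $\HH^{\bG}\to\HH^{\bG'}$ is the set $\Hom(\bG',\bG)$.
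\item In arbitrary rank, $K\mapsto \HH^K$ is an equivalence $\cK_R\simeq\HKR_R$.
\item If $\HH^{\bG}\simeq\HH^{\bG'}$ merely as functors to $\CAlg_R$, then $\bG\cong\bG'$.
\end{enumerate}
\end{mainthm}

Part (3) says that uniqueness does not depend on $\eta$. Existence does. Over $\mathbb F_2[\epsilon]/(\epsilon^2)$ we construct a functor to $\CAlg_R$ with homotopy ring $\Omega^*_A$ which is not a twisted Hochschild homology (Proposition \ref{counter}).

Next, let $Y$ be a proper, flat, finitely presented $R$-scheme with a section. Assume that its fibres satisfy $H^0(Y_t,\cO)=k(t)$ and $H^i(Y_t,\cO)=0$ for $i\geq2$. Any pointed family of geometrically connected and geometrically reduced curves is an example. Call the rank of $H^1(Y,\cO)$ the genus. As in \cite{ST,SST}, put $\HH_Y(X)=\cO(\Map^0(Y,X))$, where $\Map^0$ is the smallest open and closed substack containing the constant maps.

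\begin{mainthm}\label{B}
For $Y$ as above, the following hold.
\begin{enumerate}
\item There is a unique $K_Y\in\cK_R$ with $\HH_Y\simeq\HH^{K_Y}$ as HKR theories. For every derived $R$-scheme $X$ we have $\HH_Y(X)\simeq\cO(\Map(BK_Y,X))$.
\item In genus one, $K_Y$ is the Cartier dual of the formal Picard group $\bG=\widehat{\Pic}_Y$. The equivalence is induced by a map $Y\to S^1_\bG$, which identifies $S^1_\bG$ with the affinization of $Y$.
\item If $Y$ and $Y'$ have genus one, then $\HH_Y\simeq\HH_{Y'}$ as functors to $\CAlg_R$ if and only if $\widehat{\Pic}_Y\cong\widehat{\Pic}_{Y'}$.
\end{enumerate}
\end{mainthm}

The existence statements here are close to results of \cite{MR,BK}; the uniqueness and the converse (3) rest on Theorem \ref{A}. Finally we turn to the sheaf $\mathcal{HH}^{\mathrm{tmf}}$ on the moduli stack of cubics $\cM_{cub}$, defined in \cite{SST}.

\begin{mainthm}\label{C}
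The moduli stack of HKR theories of rank one is the moduli stack $\cM_{FG}$ of formal groups, and $\mathcal{HH}^{\mathrm{tmf}}$ is the pullback of the universal theory along $\cM_{cub}\to\cM_{FG}$. Moreover, Conjecture 3.10 of \cite{SST} holds: for every cubic $C$ over every ring, $\Aff(C)\simeq S^1_{\widehat C}$, and there is a symmetric monoidal Fourier--Mukai equivalence $\QCoh(C)^\star\simeq\QCoh(C)^\otimes$, where $\star$ extends convolution on the smooth locus.
\end{mainthm}

To prove Theorem \ref{A}, we regard $\Spec H(A)$ as a loop space of $\Spec A$, and use $H$ to define a set $\Pi_H(\Gamma)$ of ``based loops in $B\Gamma$'' for unipotent groups $\Gamma$. We show that there is a universal such loop, in some $BK$. Pushing it forward along maps $BK\to\Spec A$ gives the equivalence $H\simeq\HH^K$. To make the limits involved finite, we work with the Rees degeneration of $K$, a device taken from \cite{MRT,Mou}.

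\subsection{Future work}
Our base ring is always discrete, and our targets are derived schemes. For quotient stacks the loop spaces depend on more than the formal group \cite{BK}, so an equivariant classification will need different invariants. We do not treat that problem, nor the case of an $\bE_\infty$ base ring.

\section{Classification}

As in \cite{MRT}, derived geometry is built on the $\infty$-category $\SCR_R$ of simplicial commutative $R$-algebras, with the fpqc topology. Tensor products are derived, degrees are homological, and $M^*$ is the linear dual. For a group $\Gamma$, we write $\Gamma^\bullet$ for its bar construction.

\subsection{Formal groups and Cartier duality}
By a \emph{filtered algebra} we mean an associative $R$-algebra $E$ with a complete multiplicative filtration $E=E^0\supset E^1\supset\cdots$, such that $E/E^1=R$ and each $E^n/E^{n+1}$ is finitely generated projective. Morphisms preserve the filtrations. The continuous dual $E^*=\colim (E/E^{n+1})^*$ is a coalgebra. For $V$ finitely generated projective, $\widehat T(V)=\prod_n V^{\otimes n}$ is a filtered algebra, and $\Hom(\widehat T(V),E)=\Hom_R(V,E^1)$.

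\begin{definition}[cf.\ \cite{MR}]\label{def:nc}
A \emph{noncommutative formal group} is a filtered algebra $U$, isomorphic to some $\widehat T(V)$, with a coassociative, cocommutative and counital morphism $\Delta:U\to U\hot U$. Its \emph{Cartier dual} is the affine group scheme $K=\Spec U^*$. These group schemes and their homomorphisms form the category $\cK_R$. We put $V_K=U^1/U^2$.
\end{definition}

The antipode exists because $U^*$ is a connected filtered bialgebra. Homomorphisms $K\to K'$ correspond to morphisms $U\to U'$ compatible with $\Delta$. If $V_K$ has rank one then $U$ is commutative, $\bG=\mathrm{Spf}\,U$ is a one-dimensional formal group, and $K=\bG^\vee$. Hence part (1) of Theorem \ref{A} is the rank one case of part (2).

Let $D_K=R\Gamma(BK,\cO)=\Tot\cO(K^\bullet)$, augmented by the base point. The next lemma is standard Koszul duality.

\begin{lemma}\label{koszul}
Let $K\in\cK_R$.
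\begin{enumerate}
\item The cochain complex of $\cO(K^\bullet)$ is homotopy equivalent to $R\oplus V_K^*[-1]$.
\item The \v Cech conerve of $D_K\to R$ is $\cO(K^\bullet)$. Hence a map of augmented $\bE_\infty$-algebras $D_{K'}\to D_K$ functorially induces a homomorphism $K\to K'$, and the map $f^*$ induces $f$.
\item $BK$ is coaffine: it is the functor $B\mapsto\Map(D_K,B)$ on discrete $R$-algebras.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The normalized complex is the cobar complex of the tensor coalgebra on $V_K^*$. Its part of tensor length $n\ge1$ is a shift of $(V_K^*)^{\otimes n}\otimes(\mathbb Z\xrightarrow{\sim}\mathbb Z)^{\otimes(n-1)}$, which is contractible for $n\geq2$.

(2) For a discrete representation $M$, consider $R\otimes_{D_K}R\Gamma(BK,M)\to M$. This is an equivalence for trivial finitely generated projective $M$, and the property passes to extensions and filtered unions. So it holds for $M=\cO(K)$, giving $R\otimes_{D_K}R\simeq\cO(K)$. The other terms of the conerve are tensor powers of this one.

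(3) For any map $D_K\to B$, the bar filtration of $B\otimes_{D_K}R$ has graded pieces $B\otimes(V_K^*)^{\otimes n}$, $n\ge0$. So this algebra is faithfully flat over $B$. Thus $\Spec R\to\Map(D_K,-)$ is an fpqc cover, and its \v Cech nerve is $K^\bullet$ by (2).
\end{proof}

\subsection{HKR theories and their loop spaces}
A natural $A$-linear map $\Omega^1_A\otimes V\to\Omega^1_A\otimes V'$ has the form $\id\otimes\varphi$. Indeed, it sends $dt\otimes v$ to $dt\otimes\varphi_t(v)$ for a polynomial $\varphi_t$, and substituting $s+t$ for $t$ shows that $\varphi_t$ is constant. Hence the module $V=V_H$ of an HKR theory is canonical. A morphism $H\to H'$ has a \emph{linear part} $V_H\to V_{H'}$, and it is an equivalence if and only if its linear part is invertible.

\begin{lemma}\label{examples}
Let $Y$ be either $BK$ with $K\in\cK_R$, or a flat, quasi-compact, separated $R$-scheme with a section. Suppose $D=R\Gamma(Y,\cO)\simeq R\oplus V^*[-1]$, with $V$ finitely generated projective. Then $\Map(Y,\Spec A)$ is affine for all $A\in\SCR_R$. Its algebra of functions $\HH_Y(A)$ preserves colimits in $A$ and is an HKR theory with module $V$, where $\eta$ is evaluation at the base point.
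\end{lemma}

\begin{proof}
For $B\in\SCR_R$ we have $R\Gamma(Y\times\Spec B,\cO)\simeq B\otimes D$, by Lemma \ref{koszul}(1) or by base change. Therefore
$$\Map(Y,\bA^1)=\Spec\big(R[t]\otimes\LSym(V[1])\big),$$
and the universal pointed map $Y\to\bA^1$ is the canonical element of $V[1]\otimes V^*[-1]$. The functor $\Map(Y,-)$ preserves limits, and $\bA^1$ generates affine derived schemes under limits. This gives the first two claims. It also shows that, for polynomial $A$, the ring $\pi_*\HH_Y(A)$ is exterior over $A$ on $\pi_1$.

Constant maps give an augmentation $\HH_Y(A)\to A$. For a connective $A$-module $M$, maps of augmented $A$-algebras $\HH_Y(A)\to A\oplus M$ are derivations $A\to M\otimes V^*[-1]$. So the cotangent complex of $\HH_Y(A)$ over $A$, restricted to $A$, is naturally $\bL_A\otimes V[1]$. Taking $\pi_1$ gives $\pi_1\HH_Y(A)\cong\Omega^1_A\otimes V$ for polynomial $A$.
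\end{proof}

Now let $H$ be any HKR theory. By the HKR isomorphism, $H$ preserves finite coproducts. Its extension $\SCR_R\to\CAlg_R$ by sifted colimits therefore preserves all colimits. The Postnikov filtration extends too, with graded pieces $L\Lambda^i(\bL_A\otimes V_H)[i]$. In particular, a theory given on all smooth algebras agrees with this extension.

The truncation $H\to\pi_0H$ extends to a natural retraction $H(A)\to A$ of $\eta$. For $B\to P$ in $\SCR_R$, put $H(P/B)=H(P)\otimes_{H(B)}B$. If $P$ is augmented over $B$, put
$$h(P)=B\otimes_PH(P/B),\qquad \ell_P=B\otimes_P\bL_{P/B}.$$
These functors preserve colimits in $P$ and commute with base change in $B$. For $H=\HH_Y$, the algebra $h(P)$ consists of the functions on the stack of pointed maps $Y\times\Spec B\to\Spec P$ over $B$.

\begin{lemma}\label{fil}
The algebra $h(P)$ has a multiplicative decreasing filtration, natural in $(H,B,P)$ and compatible with base change. The term $\Fil^i$ is $i$-connective, and as graded $\bE_\infty$-algebras
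$$\gr\, h(P)\simeq\textstyle\bigoplus_i L\Lambda^i_B(\ell_P\otimes V_H)[i].$$
\end{lemma}

\begin{proof}
The $\infty$-category of pairs $(B,P)$ is freely generated under sifted colimits by those with $B$ polynomial over $R$ and $P$ polynomial over $B$. For these, $\pi_*h(P)=\Lambda^*_B(\ell_P\otimes V_H)$, and we take the Postnikov filtration. Its $i$-th graded piece is concentrated in degree $i$, so its associated graded is functorially determined by the homotopy ring. Now extend by sifted colimits. Base change can be checked on graded pieces.
\end{proof}

By descent, these constructions make sense over any base stack. We use $\Theta=[\bA^1/\bG_m]$. Sheaves on $\Theta$ are graded modules over $\cR=R[\lambda]$, with $\lambda$ of weight one. We write $M_n$ for the part of weight $n$. Tensor products of graded $\cR$-modules are taken over $\cR$, and limits are computed weight by weight.

\subsection{The formal group of an HKR theory}
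Fix $H$, and put $V=V_H$. A \emph{positive group} is a group object $\Gamma$ in affine derived schemes over $\Theta$ such that $\cO(\Gamma)$ lies in weights $\geq0$ and $\cO(\Gamma)_0=R$. Then $\cO(\Gamma)$ has a resolution by polynomial $\cR$-algebras on generators of positive weight, so $\ell_\Gamma:=\ell_{\cO(\Gamma)}$ lies in weights $\geq1$. We call $\Gamma$ \emph{flat} if $\cO(\Gamma)$ is flat over $\cR$. Put
$$h^\bullet(\Gamma)=h(\cO(\Gamma^\bullet)),\qquad T(\Gamma)=\Tot h^\bullet(\Gamma).$$

\begin{lemma}\label{T}
In weight $n$, the normalization of $h^\bullet(\Gamma)$ vanishes in cosimplicial degrees $>n$. The algebra $T(\Gamma)$ has a natural multiplicative filtration, with $\Fil^i$ in weights $\geq i$, such that
$$\gr\, T(\Gamma)\simeq\LSym_\cR(\ell_\Gamma\otimes V).$$
In particular $T(\Gamma)$ is connective.
\end{lemma}

\begin{proof}
The piece $\gr^jh^m(\Gamma)$ lies in weights $\geq j$, and the filtration is complete by connectivity. So $\Fil^ih^m(\Gamma)$ lies in weights $\geq i$, and the filtration is finite in each weight.

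We have $\ell_{\Gamma^m}=\ell_\Gamma^{\oplus m}$, with the coordinate projections as codegeneracies. So the normalization of $\ell_{\Gamma^\bullet}$ is $\ell_\Gamma$ in degree one and zero elsewhere. By the Dold--Kan correspondence \cite[\S1.2.4]{HA}, there is a natural equivalence $\ell_{\Gamma^\bullet}\simeq\ell_\Gamma\otimes Z^\bullet$, where $Z^\bullet$ is the cosimplicial abelian group with normalization $\mathbb Z$ in degree one. Hence
$$\gr^ih^\bullet(\Gamma)\simeq L\Lambda^i(M\otimes Z^\bullet)[i],\qquad M=\ell_\Gamma\otimes V.$$

Regard the right side as a functor of an arbitrary connective graded module $M$. For $M$ finite free, the normalization of $\Lambda^*(M\otimes Z^\bullet)$ with its cup product is the cobar construction of the exterior coalgebra. Its part of degree $i$ in $M$ vanishes in cosimplicial degrees $>i$. By Koszul duality its cohomology is $\Sym^iM$, placed in degree $i$, with the usual product. The vanishing persists under sifted colimits. So the totalization of the $i$-th piece is a finite limit and commutes with sifted colimits. This gives $\Tot\gr\,h^\bullet\simeq\LSym(M)$ for all $M$. In weight $n$ only the pieces with $i\leq n$ occur, which proves the first claim.
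\end{proof}

\begin{definition}
Let $\Pi_H(\Gamma)$ be the space of graded $\bE_\infty$-$\cR$-algebra maps $T(\Gamma)\to\cR$.
\end{definition}

By Lemma \ref{T}, this is the \emph{set} of graded $\cR$-algebra maps $\pi_0T(\Gamma)\to\cR$. It is covariant in $\Gamma$ and contravariant in $H$. For $I$ finitely generated projective over $R$ and $n\geq1$, let $I(n)$ be the vector group $\Spec\Sym_\cR(I^*\otimes\cR)$, with $I^*$ in weight $n$. A linear map $I\to I'$ induces a homomorphism $I(n)\to I'(n')$ whenever $n\leq n'$.

\begin{lemma}\label{Pi}
\begin{enumerate}
\item $\Pi_H$ preserves limits of towers of flat groups. It preserves finite limits of flat groups, formed in ordinary schemes, whenever the limit is flat.
\item Let $\Gamma\to\Gamma'$ be a homomorphism such that $\ell_{\Gamma'}\to\ell_\Gamma$ is a split injection of projective graded modules. Then $\Pi_H(\Gamma)\to\Pi_H(\Gamma')$ is surjective.
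\item $\Pi_H(I(n))=\Hom_R(V,I)$, naturally for the homomorphisms induced by linear maps.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functor $T$ takes derived fibre products to pushouts, and limits of towers to colimits. This can be checked on associated graded algebras, where it follows from Lemma \ref{T}. Now let $\Gamma'$ be a derived fibre product of flat groups, and suppose its truncation $\Gamma$ is flat. The map $\cO(\Gamma')\to\cO(\Gamma)$ has $2$-connective cofibre, and hence so does $\ell_{\Gamma'}\to\ell_\Gamma$. The functors $\LSym^i$ preserve this property. So $\pi_0T(\Gamma')\cong\pi_0T(\Gamma)$.

(2) By Lemma \ref{T}, $T(\Gamma)$ is discrete, and any graded lift of $\ell_\Gamma\otimes V$ to $\Fil^1$ gives $T(\Gamma)\cong\Sym(\ell_\Gamma\otimes V)$. The same holds for $\Gamma'$. Choosing compatible lifts, we see that $T(\Gamma)$ is a symmetric algebra over $T(\Gamma')$.

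(3) Scalar multiplication lets us work over $\Theta\times B\bG_m$. This gives $T(I(n))$ a second grading, in which $\gr^i$ has degree $i$. It splits the filtration, so $T(I(n))=\Sym_\cR(I^*\otimes V\otimes\cR)$, naturally for linear maps. A point is then a linear map $I^*\otimes V\to R\lambda^n$.
\end{proof}

For a filtered algebra $E$, consider the Rees coalgebra $\mathcal E=\bigoplus_{n\ge0}(E/E^{n+1})^*\lambda^n$, with its grouplike element $1$. Let $\Gamma_E$ be the flat positive group whose points in an $\cR$-algebra $B$ are the $\cR$-linear maps $a:\mathcal E\to B$ with $a(1)=1$, under convolution. Its fibre at $\lambda=1$ is the group $1+E^1$, and $\ell_{\Gamma_E}=\mathcal E/\cR$. By flatness, identities between homomorphisms of such groups can be checked after inverting $\lambda$.

The commuting inclusions of $E$ and $E'$ into $E\hot E'$ give a homomorphism $\Gamma_E\times\Gamma_{E'}\to\Gamma_{E\hot E'}$, $(a,b)\mapsto a\otimes b$. It induces a natural, associative, commutative and unital product
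$$\boxtimes:\Pi_H(\Gamma_E)\times\Pi_H(\Gamma_{E'})\to\Pi_H(\Gamma_{E\hot E'}).$$

If $K=\Spec U^*\in\cK_R$, the Rees coalgebra of $U$ is a Hopf algebra. Let $K_\lambda$ be its spectrum, a flat positive group with fibre $K$ at $\lambda=1$. A point of $\Gamma_U$ lies in $K_\lambda$ exactly when it is multiplicative, so
\begin{equation}\label{eq}
K_\lambda=\{a\in\Gamma_U:\ \Delta(a)=a\otimes a\}.
\end{equation}
Write $\Pi_H(K)=\Pi_H(K_\lambda)$. The map $K_\lambda\to\Gamma_{U/U^2}=V_K(1)$ sends $x\in\Pi_H(K)$ to its \emph{linear part} $\bar x\in\Hom_R(V,V_K)$. This map is an isomorphism on functions of weight $\leq1$. Hence $(\ell_{K_\lambda})_1=V_K^*$, and the restriction of $x$ to $(\Fil^1T(K_\lambda))_1=V_K^*\otimes V$ is $\lambda\bar x$.

\begin{proposition}\label{rep}
The functor $\Pi_H$ on $\cK_R$ is corepresented by a pair $(K_H,u)$, where $V_{K_H}=V$ and $\bar u=\id_V$.
\end{proposition}

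\begin{proof}
Let $U=\widehat T(V)$. By Lemma \ref{Pi}, the set $\Pi_H(\Gamma_U)$ is the limit of the tower of surjections $\Pi_H(\Gamma_{U/U^n})$. So we may choose $u\in\Pi_H(\Gamma_U)$ lifting $\id_V\in\Pi_H(V(1))$. We claim that for every filtered algebra $E$ the map
\begin{equation}\label{bij}
\Hom(U,E)\to\Pi_H(\Gamma_E),\qquad f\mapsto f_*u,
\end{equation}
is bijective.

Both sides commute with the limit over the quotients $E/E^{n+1}$. We may therefore assume $E^{n+1}=0$ and use induction on $n$, the case $n=0$ being trivial. Put $I=E^n$. The group $I(n)$ is central in $\Gamma_E$, and
$$I(n)\times\Gamma_E\cong\Gamma_E\times_{\Gamma_{E/I}}\Gamma_E.$$
By Lemma \ref{Pi}, the group $\Hom_R(V,I)$ acts simply transitively on the nonempty fibres of $\Pi_H(\Gamma_E)\to\Pi_H(\Gamma_{E/I})$. It also acts simply transitively on the fibres of the surjection $\Hom(U,E)\to\Hom(U,E/I)$, by addition on the generators $V$.

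It remains to check that \eqref{bij} is equivariant. Let $\delta\in\Hom_R(V,I)$, and let $a\in U^1$ have image $\bar a\in V$. Since $IE^1=E^1I=0$, we have
$$(f+\delta)(1+a)=(1+\delta(\bar a))\,f(1+a).$$
So $\Gamma_{f+\delta}$ is the product of $\Gamma_f$ with the composite $\Gamma_U\to V(1)\to I(n)$. Applying $\Pi_H$ gives $(f+\delta)_*u=\delta\cdot f_*u$. This proves the claim.

Using \eqref{bij}, define $\Delta:U\to U\hot U$ by $\Delta_*u=u\boxtimes u$. Both $(\Delta\otimes1)\Delta$ and $(1\otimes\Delta)\Delta$ send $u$ to $u\boxtimes u\boxtimes u$, so they are equal. Cocommutativity and counitality follow in the same way. Put $K_H=\Spec U^*$. For any $K'\in\cK_R$, dual to $(U',\Delta')$, equations \eqref{eq} and \eqref{bij} and Lemma \ref{Pi}(1) give
\begin{align*}
\Pi_H(K')&=\{x\in\Pi_H(\Gamma_{U'}):\Delta'_*x=x\boxtimes x\}\\
&=\{f:U\to U':\Delta'f=(f\otimes f)\Delta\}=\Hom(K_H,K').
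\end{align*}
The identity of $K_H$ corresponds to $u$.
\end{proof}

\subsection{The comparison map}
The next proposition turns a loop in $BK$ into a natural transformation.

\begin{proposition}\label{Psi}
For each $K\in\cK_R$ there is a map
$$\Psi:\Pi_H(K)\to\Map_{\HKR_R}(H,\HH^K),$$
natural in $H$, such that the linear part of $\Psi(x)$ is $\pm\bar x$.
\end{proposition}

\begin{proof}
Let $A$ be a polynomial algebra in $r$ variables. Let $\cW(A)$ be the graded algebra of functions on $\Map_\Theta(BK_\lambda,\Spec A\times\Theta)$. The homotopy equivalence of Lemma \ref{koszul}(1) respects tensor length. So the proof of Lemma \ref{examples} applies over $\Theta$, and gives
$$\cW(A)\simeq A[\lambda]\otimes_R\LSym(V_K^{\oplus r}[1]),\qquad\text{with $V_K$ in weight $-1$.}$$
The part of weight zero is the finite sum $\bigoplus_iA\lambda^i\otimes\Lambda^i(V_K^{\oplus r})[i]$. Setting $\lambda=1$, and reducing modulo powers of $\lambda$, therefore give natural equivalences of $A$-algebras
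\begin{equation}\label{rees}
\HH^K(A)\simeq\cW(A)_0\simeq\lim_w\,(\cW(A)/\lambda^{w+1})_0 .
\end{equation}

The universal map is a cosimplicial map $A[\lambda]\to\cW(A)\otimes\cO(K_\lambda^\bullet)$ with constant source. Apply $H(-/\cR)$, which preserves tensor products. Then compose with the maps $H(\cW(A)/\cR)\to\cW(A)$ and $H(\cO(K^\bullet_\lambda)/\cR)\to h^\bullet(K_\lambda)$. We obtain
\begin{equation}\label{main}
H(A)[\lambda]\to\cW(A)\otimes h^\bullet(K_\lambda).
\end{equation}
By the definition of $h$, the map $\cO(K_\lambda^\bullet)\to h^\bullet(K_\lambda)$ factors through the augmentation. Hence the restriction of \eqref{main} along $\eta$ is naturally identified with the map $A[\lambda]\to\cW(A)$ given by evaluation at the base point.

For a graded algebra in weights $\geq0$, let $q_w$ denote its quotient by the weights $>w$. By Lemma \ref{T}, the totalization of $q_wh^\bullet(K_\lambda)$ is a finite limit, so it commutes with $\cW(A)\otimes-$. Thus a point $x:T(K_\lambda)\to\cR$ gives maps of $A$-algebras
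$$H(A)\to\big(\cW(A)\otimes q_wT(K_\lambda)\big)_0\xrightarrow{\ x\ }(\cW(A)/\lambda^{w+1})_0 ,$$
compatible as $w$ varies. Their limit, combined with \eqref{rees}, defines $\Psi(x)$. Every step is functorial in $A$ and in $H$.

To compute the linear part, take $A=R[t]$ and pass to the fibre at $t=0$. Then $\cW(A)$ becomes $\cW'=\cR\otimes_R\LSym(V_K[1])$. The universal map becomes a map of augmented $\cW'$-algebras $\cW'[t]\to\cW'\otimes\cO(K_\lambda^\bullet)$. It sends $t$ to the canonical element $\gamma$ of $V_K[1]\otimes V_K^*[-1]$. The map \eqref{main} is now obtained by applying $h$ over the base $\cW'$. By Lemma \ref{fil} it is filtered, and on $\gr^1$ it is $d\gamma\otimes\id_{V[1]}$.

Take $w=1$. This kills $\Fil^2h^\bullet$, and the totalization of $\Fil^1q_1h^\bullet$ is $V_K^*\otimes V$. Choose elements $e_j\in V_K$ and $e_j^*\in V_K^*$ with $\sum e_j\otimes e_j^*=\id$. Up to sign, $v\in V$ is sent to
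$$\textstyle\sum_je_j\otimes(e_j^*\otimes v)\in V_K\otimes(V_K^*\otimes V).$$
The point $x$ takes this to $\lambda\bar x(v)$. Since $\pi_1(\cW')_0=\pi_1(\cW'/\lambda^2)_0=\lambda V_K$, the linear part is $\pm\bar x$.
\end{proof}

We also need to know that the group attached to $\HH^K$ is $K$.

\begin{proposition}\label{beta}
There is a bijection $\beta:\Pi_{\HH^K}(K')\to\Hom(K,K')$, natural in $K,K'\in\cK_R$.
\end{proposition}

\begin{proof}
Put $H=\HH^K$. For an augmented graded $\cR$-algebra $P$, evaluation of pointed maps gives a natural map $P\to h(P)\otimes_RD_K$. Its composites with the augmentations of $D_K$ and of $h(P)$ both factor through the augmentation of $P$. Take $P=\cO(K'^\bullet_\lambda)$ and totalize. Since $D_K$ is a perfect complex, a point $x\in\Pi_H(K')$ gives
$$\Tot\cO(K'^\bullet_\lambda)\to T(K'_\lambda)\otimes_RD_K\xrightarrow{\ x\ }\cR\otimes_RD_K .$$
Setting $\lambda=1$, we get a map of augmented $\bE_\infty$-algebras $x^\sharp:D_{K'}\to D_K$. Let $\beta(x)$ be the homomorphism it induces by Lemma \ref{koszul}(2). This is natural in $K$ and $K'$.

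For $P=\cO(K'^m_\lambda)$, the weight one part of the augmentation ideal is $(\ell_P)_1$. On it, the evaluation map is the coevaluation
$$(\ell_P)_1\to(\ell_P)_1\otimes V_K[1]\otimes V_K^*[-1].$$
Indeed, by naturality it suffices to check this for $\cR[t]$ with $t$ of weight one, where it is the description of the universal map in Lemma \ref{examples}. Hence $H^1(x^\sharp):V_{K'}^*\to V_K^*$ is the transpose of $\pm\bar x$.

For the universal element $u$ of Proposition \ref{rep}, it follows that $u^\sharp$ is an equivalence. So $\beta(u):K\to K_H$ is an isomorphism. Since $\beta(f_*u)=f\circ\beta(u)$, the map $\beta$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, parts (1) and (2)]
For any $H$, the map $\Psi(u):H\to\HH^{K_H}$ has invertible linear part, so it is an equivalence. This proves essential surjectivity.

Fix $K$, and put $x_K=\beta^{-1}(\id_K)\in\Pi_{\HH^K}(K)$. This is the image of the universal element under an isomorphism. So its linear part is invertible, and $\Psi(x_K)$ is an equivalence. For any $H$, consider
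$$\Map(H,\HH^K)\xrightarrow{\ \alpha\mapsto\alpha^*x_K\ }\Pi_H(K)\xrightarrow{\ \Psi\ }\Map(H,\HH^K).$$
By naturality in $H$, the composite is $\alpha\mapsto\Psi(x_K)\circ\alpha$, which is an equivalence. Thus $\Map(H,\HH^K)$ is a retract of a set. It is therefore discrete, and the first arrow is injective.

Now take $H=\HH^{K_1}$. By naturality of $\beta$, the composite
$$\Hom(K_1,K)\to\Map(\HH^{K_1},\HH^K)\hookrightarrow\Pi_{\HH^{K_1}}(K)\xrightarrow{\ \beta\ }\Hom(K_1,K)$$
is the identity. Hence the first arrow is bijective.
\end{proof}

\subsection{The role of the unit}
We now examine what happens when $\eta$ is forgotten. First note that the identity is the only natural automorphism of the functor $A\mapsto A$ on $\Poly_R$. Such an automorphism is given by a polynomial $f$ with $f(st)=f(s)f(t)$ and $f(1)=1$. The coefficients of $f$ are then orthogonal idempotents with sum $1$, and surjectivity forces $f=t$.

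\begin{proof}[Proof of Theorem \ref{A}, part (3)]
By the preceding observation, an equivalence between the underlying functors of two HKR theories respects the retractions $H(A)\to A$. So the functor $H(-/\cR)$ and the maps $H(P/\cR)\to P$ do not depend on $\eta$.

Let $\Gamma$ be a commutative flat group, and put $L\Gamma=\Spec H(\cO(\Gamma)/\cR)$. Here $\Spec$ is taken in the opposite of the $\infty$-category of graded $\bE_\infty$-$\cR$-algebras. We get a map of commutative group objects $s:\Gamma\to L\Gamma$ that does not depend on $\eta$. The map $\eta$ gives a retraction of $s$, with fibre $\Spec h(\cO(\Gamma))$. Commutative group objects form an additive $\infty$-category, so this fibre is naturally the cofibre of $s$.

Thus $T(\Gamma)$ and $\Pi_H(\Gamma)$ do not depend on $\eta$, functorially in $\Gamma$. If $H$ has rank one, $K_H$ corepresents the restriction of $\Pi_H$ to groups of rank one, and these are all commutative. So $K_H$ does not depend on $\eta$. We conclude by Proposition \ref{beta}.
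\end{proof}

\begin{proposition}\label{counter}
Let $R=\mathbb F_2[\epsilon]/(\epsilon^2)$. There is a functor $H:\Poly_R\to\CAlg_R$, with a natural isomorphism of graded $R$-algebras $\pi_*H(A)\cong\Omega_A^*$, which does not underlie any HKR theory.
\end{proposition}

\begin{proof}
A graded $\bE_\infty$-$R$-algebra $R\oplus M_1\oplus M_2$, in weights $0,-1,-2$, amounts to a map $(M_1^{\otimes2})_{h\Sigma_2}\to M_2$. Take $M_1=Ry$ with $y$ in degree $-1$, and $M_2=Rz$ with $z$ in degree $0$. Take the map given by the generator $\theta$ of $H^2(\Sigma_2;\mathbb F_2)$. Call the resulting algebra $N$, and let $D=R\oplus Ry$ be its quotient.

Let $\Omega(A)=\bigoplus_i\Omega^i_A[i]$, with $\Omega^i_A$ in weight $i$. In $\Omega(A)$ and $\Omega(A)\otimes D$ weight equals degree, so graded $\bE_\infty$-maps between them are ordinary maps of graded algebras. Using the map $\omega\mapsto\omega+y\,d\omega$, define
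$$H'(A)=\Omega(A)\times_{\Omega(A)\otimes D}(\Omega(A)\otimes N).$$
This is an algebra over $R\times_DN=R[z]/(z^2)$. The fibre of $H'(A)\to\Omega(A)$ is $z\Omega(A)$, and the weights split the long exact sequence. So $\pi_*H'(A)=\Omega^*_A[z]/(z^2)$ naturally. Let $H$ be the base change of $H'$ along $z\mapsto\epsilon$. Then $\pi_*H(A)\cong\Omega^*_A$.

For any functor $F:\Poly_R\to\CAlg_R$ and $\tau\in\pi_0F(R[t])$, consider two classes in $\pi_0\big(F(R[s,t])^{h\Sigma_2}\big)$. The first is the image of $\tau$ under $t\mapsto st$. The second is the image of $\tau\otimes\tau$ under $F(R[s])\otimes F(R[t])\to F(R[s,t])$. Their difference $c(F,\tau)$ is natural in $F$, and it vanishes for the functor $A\mapsto A$ and $\tau=t$. If $H$ came from an HKR theory, $\pi_0(\eta)$ would be the identity, and so $c(H,t)$ would vanish.

Let $\tau\in\pi_0H'(R[t])$ be the lift of $t$ of weight zero. In weight zero, the homotopy of $H'(R[s,t])$ consists of $R[s,t]$ in degree $0$ and $z\Omega^2$ in degree $2$. So $c(H',\tau)$ comes from a class in $H^2(\Sigma_2;z\Omega^2)$. This class is the $z$-component of the image of $c(H',\tau)$ in $\Omega\otimes N$, where $\tau$ becomes $t+y\,dt$. There the first class has no $z$-component, and the second has $z$-component $\theta z\,ds\,dt$.

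Hence $c(H,t)$ is represented in the homotopy fixed point spectral sequence by $\theta\epsilon\,ds\,dt$, which is nonzero in $H^2(\Sigma_2;\Omega^2)$. The spectral sequence degenerates, because $H(R[s,t])\simeq H(R[t])^{\otimes2}$ and $H(R[t])$ is a sum of shifted free $R$-modules. So $c(H,t)\neq0$.
\end{proof}

\section{Comparison}

Let $Y$ be as in Theorem \ref{B}. By cohomology and base change, $R\Gamma(Y,\cO)\simeq R\oplus V^*[-1]$ with $V$ finitely generated projective. So Lemma \ref{examples} applies. The next lemma reduces general targets to affine ones; compare \cite{ST,BK}.

\begin{lemma}\label{local}
Let $X$ be a derived scheme and $X'\subset X$ an affine open. Under evaluation at the base point, the preimage of $X'$ in $\Map^0(Y,X)$ is $\Map(Y,X')$. Its preimage in $\Map(BK,X)$ is $\Map(BK,X')$.
\end{lemma}

\begin{proof}
The second claim holds because $\Spec R\to BK$ is surjective. For the first, let $f:Y\times S\to X$ be a family of maps. The question is topological, so we may assume $S$ and $X$ classical.

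Call $t\in S$ \emph{small} if $f(Y_t)$ lies in an affine open. Since $H^0(Y_t,\cO)=k(t)$, this means that $f|_{Y_t}$ factors through $\Spec k(t)$. By properness, the small points define an open substack of $\Map(Y,X)$. Its part over $X'$ is $\Map(Y,X')$, and its field-valued points are exactly the constant maps. It remains to show that it is closed.

Suppose $t$ is not small. Points of $X\times\Spec k(t)$ that are algebraic over $k(t)$ are closed. If $Y_t$ mapped only to such points, the map would be constant on each irreducible component, and hence on the connected scheme $Y_t$. So there are $y\in Y_t$, an affine open $X''\ni f(y)$, and a function $\varphi$ on $X''$ whose value at $y$ is transcendental over $k(t)$.

The induced $S$-map $f^{-1}(X'')\to\bA^1_S$ sends $y$ to the generic point of $\bA^1_t$, so its fibre over $t$ is flat at $y$. By the fibrewise criterion of flatness \cite[11.3.10]{EGA}, it is flat, hence open, near $y$. Thus $\varphi\circ f$ is nonconstant on the fibres over a neighbourhood of $t$, and no point of that neighbourhood is small.
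\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(1) By Lemma \ref{examples} and Theorem \ref{A}, $\HH_Y\simeq\HH^{K_Y}$ on $\Poly_R$ for a unique $K_Y$. Both sides preserve sifted colimits, so the equivalence extends to $\SCR_R$. By Lemma \ref{local}, the value of either side on $X$ is the limit of its values on the affine opens of $X$.

(2) Let $\Pic_Y$ be the functor of line bundles rigidified along the section. It is an algebraic space by Artin's theorem. It is smooth because $H^2(Y_t,\cO)=0$, and its Lie algebra is $H^1(Y,\cO)$. So its completion $\bG$ is a one-dimensional formal group. Let $\mathcal L_n$ be the universal bundle on $\bG_n\times Y$, where $\bG_n$ is the $n$-th infinitesimal neighbourhood of zero. Let $p$ be the projection to $Y$, and put
$$\mathcal A=\colim_n\,(p_*\mathcal L_n)^*.$$

Rigidified line bundles have no automorphisms. So there is a unique isomorphism $m^*\mathcal L\cong\mathcal L\boxtimes\mathcal L$, where $m$ is the group law of $\bG$, and it makes $\mathcal A$ a commutative $\cO_Y$-algebra. The scheme $\Spec_Y\mathcal A$ parametrizes the multiplicative trivializations of $\mathcal L$ over $\bG$. It is thus a pseudo-torsor under $\bG^\vee=\Hom(\bG,\bG_m)$. The algebra $\mathcal A$ has a filtration with quotients $\mathrm{Lie}(\bG)^{\otimes n}\otimes\cO_Y$, $n\geq0$, so it is faithfully flat. We therefore have a torsor, trivialized along the section, that is, a pointed map $c:Y\to S^1_\bG$.

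The identification $H^1(S^1_\bG,\cO)=\mathrm{Lie}(\bG)$ is given by the representation $\cO(\bG_1)^*$, an extension of $\mathrm{Lie}(\bG)$ by $R$. Its pullback along $c$ is $(p_*\mathcal L_1)^*$. Up to sign, the class of this extension is the canonical isomorphism $\mathrm{Lie}(\bG)\cong H^1(Y,\cO)$. Hence $c^*$ is an equivalence on $R\Gamma(-,\cO)$, and $\Aff(Y)\simeq S^1_\bG$ by Lemma \ref{koszul}(3). The induced map $\HH_Y\to\HH^\bG$ has invertible linear part, so it is an equivalence, and $K_Y\cong\bG^\vee$.

(3) This follows from (2) and Theorem \ref{A}(3).
\end{proof}

Lazard \cite{Laz} showed that one-dimensional formal groups over an algebraically closed field of characteristic $p$ are classified by their height. Together with Theorems \ref{A} and \ref{B}, this gives the following.

\begin{corollary}
Over any ring, the natural $\bE_\infty$-$A$-algebra endomorphisms of Hochschild homology form the discrete set $\mathrm{End}(\widehat\bG_m)$. Over an algebraically closed field of characteristic $p$, there is exactly one HKR theory of rank one for each height in $\{1,2,\dots,\infty\}$. For an elliptic curve $E$ over such a field, $\HH_E$ is equivalent to usual Hochschild homology if and only if $E$ is ordinary.
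\end{corollary}

\section{TMF Hochschild homology}

A cubic $C$ over $R$ is a proper, flat, finitely presented curve with geometrically integral fibres of arithmetic genus one, together with a section $e$ of its smooth locus $j:C^{\mathrm{sm}}\to C$. The map $x\mapsto\cO(e-x)$ is an isomorphism of groups $C^{\mathrm{sm}}\cong\Pic^0_C$ \cite[\S II.2]{DR}. In particular $\widehat C\cong\widehat{\Pic}_C$. The sheaf $\mathcal{HH}^{\mathrm{tmf}}(A)$ of \cite{SST} is the pushforward to $\cM_{cub}$ of the structure sheaf of the stack of maps from the universal cubic to $\Spec A$.

\begin{proposition}\label{FM}
There are an autoequivalence $\mathrm{FM}_C$ of $\QCoh(C)$ and a symmetric monoidal structure $\star$ for which both functors
$$\QCoh(C^{\mathrm{sm}})\xrightarrow{\ j_*\ }\QCoh(C)^\star\xrightarrow{\ \mathrm{FM}_C\ }\QCoh(C)^\otimes$$
are symmetric monoidal. Here the first category carries the convolution product.
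\end{proposition}

\begin{proof}
We use the usual kernel, studied for genus one fibrations in \cite{BuKr}:
$$\mathcal P=\mathcal I_\Delta\otimes\big(\cO(e)\boxtimes\cO(e)\big)\otimes_Re^*\cO(-e).$$
Up to twists by line bundles, its transform $\mathrm{FM}_C$ is the functor
$$\mathrm{Tw}(F)=\mathrm{fib}\big(R\Gamma(C,F)\otimes\cO_C\to F\big).$$
This functor preserves colimits and perfect complexes, and commutes with base change.

Over a field, the dualizing sheaf of $C$ is trivial, so $\cO_C$ is a spherical object. The twist by a spherical object is an equivalence \cite[\S2]{SeTh}. Over $R$, for perfect $F$ and $G$, the map $R\mathrm{Hom}(F,G)\to R\mathrm{Hom}(\mathrm{Tw}F,\mathrm{Tw}G)$ is therefore a fibrewise equivalence of perfect $R$-modules, hence an equivalence. We have
$$\mathrm{Tw}(\cO_C)=H^1(C,\cO)\otimes\cO_C[-1],\qquad \mathrm{Tw}(\cO_e)=\cO(-e).$$
These objects generate $\cO_C$ and $\cO_e$, and so all powers of the ample bundle $\cO(e)$. Thus $\mathrm{Tw}$ and $\mathrm{FM}_C$ are equivalences.

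Define $\star$ by transporting $\otimes$ along $\mathrm{FM}_C$. The composite $\mathrm{FM}_C\circ j_*$ is the transform with kernel $\mathcal P|_{C^{\mathrm{sm}}\times C}$. This is the rigidified line bundle classified by the homomorphism $x\mapsto\cO(e-x)$, so it is multiplicative in the first variable. Its coherences are unique, since rigidified bundles have no automorphisms. By base change and the projection formula, the transform by a multiplicative line bundle is symmetric monoidal from convolution to tensor product. Hence $j_*$ is symmetric monoidal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Given $R\to R'$, the functor $H(-/R')$ is an HKR theory over $R'$. This makes $\HKR_R$ functorial in $R$. Mapping stacks commute with base change, so the equivalence of Theorem \ref{A} is natural in $R$. Passing to groupoids of objects of rank one gives the first claim.

The map $c:C\to S^1_{\widehat C}$ from the proof of Theorem \ref{B} is natural for base change and for isomorphisms of cubics. So the equivalences $\HH_C\simeq\HH^{\widehat C}$ glue over $\cM_{cub}$. The mapping stack defining $\mathcal{HH}^{\mathrm{tmf}}(A)$ is affine over $\cM_{cub}$ by Lemma \ref{examples}, so its pushforward commutes with base change. This proves the second claim. The remaining claims are Theorem \ref{B}(2) and Proposition \ref{FM}.
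\end{proof}

\begin{remark}
The cubic $y^2+\lambda xy=x^3$ over $\Theta$ has formal group law $s+t-\lambda st$. Its affinization is therefore the circle of the Rees degeneration of $\widehat\bG_m$, which is the filtered circle by \cite{Mou}. This is Conjecture 3.11 of \cite{SST}. That description of the filtered circle is due to Mondal and Reinecke \cite{MR}; see also \cite{FT}.
\end{remark}

\end{document}
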